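\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{setup}[thm]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Pos}{\overline{\mathcal{C}}}
\newcommand{\BK}{\overline{\mathcal{BK}}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ratmap}{\dashrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Mer}{Mer}
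\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Equivariant fibrations for meromorphic self-maps]
{Equivariant fibrations for semigroups of meromorphic self-maps of hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact hyperk\"ahler manifold and $G$ an infinite semigroup of dominant meromorphic self-maps of $X$, not necessarily invertible. We prove that three conditions are equivalent: $G$ preserves a non-trivial fibration; $G$ preserves an isotropic line in the N\'eron-Severi lattice; $G$ preserves a rational Lagrangian fibration and acts holomorphically on its base. The action on the base is finite unless $G$ comes from affine maps of a torus. We also give a criterion that is checked one element at a time and reduces, for groups, to the null entropy criterion of Hu, Keum and Zhang. Assuming good minimal models, we obtain a related splitting theorem for Calabi-Yau varieties.
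\end{abstract}

\maketitle

\section{Introduction}

\noindent Throughout, the ground field is $\C$. Let $X$ be a compact hyperk\"ahler manifold of dimension $2n$, with symplectic form $\sigma$ and Beauville-Bogomolov form $q$. Its deformation type is arbitrary, and it need not be projective. Write $\Mer(X)$ for the semigroup of dominant meromorphic self-maps of $X$, and $\Bir(X)$ for the group of invertible ones. A map $g\in\Mer(X)$ has a topological degree $\deg g$ and a {\it first dynamical degree} $d_1(g)$, the spectral radius of $g^*$ on $H^{1,1}(X,\R)$. A bimeromorphic map is of {\it null entropy} if $d_1(g)=1$.

By a {\it fibration} we mean a dominant meromorphic map $\psi:X\ratmap B$ to a compact complex variety, with irreducible general fibre and $0<\dim B<\dim X$. It is {\it equivariant} under a semigroup $G\subseteq\Mer(X)$, or {\it preserved} by $G$, if every $g\in G$ satisfies $\psi\circ g=g_B\circ\psi$ for some meromorphic self-map $g_B$ of $B$.

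For groups, the existence of such fibrations is understood. Let $X$ be projective and of $K3^{[n]}$ or generalized Kummer type. Hu, Keum and Zhang \cite[Theorem 1.1]{HKZ} proved that an infinite group $G\le\Bir(X)$ consists of elements of null entropy exactly when it preserves a rational Lagrangian fibration and acts biregularly on the base $\PP^n$. The restriction on the type is removed by the recent proofs of the SYZ conjecture \cite{EM}, \cite{OAI1} and of the fact that the base is $\PP^n$ \cite{OAI2}. Lo Bianco showed that a bimeromorphic map with $d_1>1$ preserves no fibration \cite{LB1}, and that in the situation of \cite{HKZ} each element acts on the base with finite order \cite{LB2}; see also \cite{AV}.

Less is known for non-invertible maps, such as fibrewise multiplications on a Lagrangian fibration or Voisin's map on the variety of lines of a cubic fourfold. Amerik and Campana \cite{AC} excluded invariant rational functions when $X$ is projective of Picard number one. For projective $X$, Xu \cite[Proposition 3.5]{Xu} showed that an equivariant fibration with $g_B$ birational yields a nef isotropic class on some model of $X$. Projective surfaces are covered by the work of Favre and Pereira \cite{FP} on invariant foliations. The lattice argument of \cite{HKZ} does not apply, since $g^*$ is in general not even a similitude of $q$.

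Our main result treats all infinite semigroups. Call $G$ {\it Kummer} if $X$ is bimeromorphic to a quotient $T/\Gamma$ of a complex torus by a finite group, in such a way that every element of $G$ is induced by an affine self-map of $T$.

\begin{thm}\label{main}
Let $X$ be a compact hyperk\"ahler manifold of dimension $2n$ and let $G\subseteq\Mer(X)$ be an infinite semigroup. The following are equivalent.
\begin{enumerate}
\item There is a nonzero $\ell\in\NS(X)$ with $q(\ell)=0$ and $g^*\ell\in\Q\ell$ for all $g\in G$.
\item There is a rational Lagrangian fibration $\phi:X\ratmap\PP^n$ (see {\rm\ref{rlf}}) such that every $g\in G$ fits into a commutative diagram
\[\xymatrix{
X \ar@{-->}[r]^{g} \ar@{-->}[d]_{\phi} & X \ar@{-->}[d]^{\phi} \\
\PP^n \ar[r]^{\alpha(g)} & \PP^n }\]
with $\alpha(g)$ holomorphic.
\item There is a $G$-equivariant fibration of $X$.
\end{enumerate}
Moreover, for every $\phi$ as in {\rm(2)}, either $\alpha(G)$ is a finite subgroup of $\Aut(\PP^n)$, or $G$ is Kummer and $\phi$ is the map $T/\Gamma\to(T/F)/\Gamma\cong\PP^n$ given by a Lagrangian subtorus $F\subset T$. In particular, a non-invertible $\alpha(g)$ is a Latt\`es map.
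\end{thm}

Null entropy is a condition on each element separately. To extend it, call $g\in\Mer(X)$ {\it neutral} if $g^*v=v$ for some nonzero $v\in H^{1,1}(X,\R)$ with $q(v)\ge0$. By the classification of isometries of hyperbolic space, a bimeromorphic map is neutral exactly when it is of null entropy. So the next theorem contains \cite[Theorem 1.1]{HKZ}.

\begin{thm}\label{neutral}
Let $X$ and $G$ be as in Theorem {\rm\ref{main}}.
\begin{enumerate}
\item An element of infinite order of $\Mer(X)$ is neutral if and only if it has a non-constant invariant meromorphic function.
\item If every element of $G$ is neutral, then $G$ satisfies the conditions of Theorem {\rm\ref{main}}.
\item Suppose that $G\subseteq\Bir(X)$ or that $G$ is not Kummer. If $G$ satisfies these conditions, then $\alpha(G)$ is finite and every element of $G$ is neutral.
\end{enumerate}
\end{thm}

An arbitrary equivariant fibration is related to a Lagrangian one as follows.

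\begin{proposition}\label{all}
Let $X$ and $G$ be as in Theorem {\rm\ref{main}}, and let $\psi$ be a $G$-equivariant fibration. Then $\phi$ in Theorem {\rm\ref{main} (2)} can be chosen so that either $\psi$ factors through $\phi$, or $\phi$ is isotrivial and $\psi$ is generically finite on the general fibre of $\phi$.
\end{proposition}

For $\deg g=1$, the following consequence is the theorem of \cite{LB1}. It also shows that Voisin's map preserves no fibration, for any smooth cubic fourfold (Remark \ref{voisin}).

\begin{corollary}\label{degrees}
Let $X$ be a compact hyperk\"ahler manifold of dimension $2n$. If $g\in\Mer(X)$ preserves a fibration, then $d_1(g)^n\le\deg g$. Equality holds unless the semigroup generated by $g$ is Kummer.
\end{corollary}

\begin{remark}
The Kummer and isotrivial alternatives above do occur, and the dynamical degrees of a non-invertible map do not decide whether it preserves a fibration; see Remark \ref{examples}.

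Theorem \ref{CY} is a counterpart for projective varieties with torsion canonical class: in the absence of invariant functions, an equivariant fibration comes from the Beauville-Bogomolov decomposition of a birational model. Unlike the results stated above, it assumes the existence of certain good minimal models.
\end{remark}

Our main tool is the canonical class of an equivariant fibration. This idea is taken from the study of foliated surfaces in \cite{CF} and \cite{FP}.

\section{Preliminaries}

A {\it hyperk\"ahler manifold} is here compact, K\"ahler and simply connected, with $H^0(X,\Omega^2_X)=\C\sigma$ for a symplectic form $\sigma$. On it we identify line bundles with their classes in $\NS(X)$ and write them additively. A {\it contraction} is a bimeromorphic map whose inverse contracts no divisor. A {\it quasi-\'etale cover} is a finite cover which is \'etale in codimension one.

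\begin{setup}\label{maps}
{\bf Self-maps and pull-backs}
\vskip 1pc

Let $X$ be a hyperk\"ahler manifold, or a $\Q$-factorial terminal projective variety with $K_X\sim_\Q0$. Every $g\in\Mer(X)$ is {\it \'etale in codimension one}: outside an analytic subset of codimension at least two, it is a local biholomorphism into $X_\reg$. Indeed, $g$ multiplies a nowhere vanishing pluricanonical form by a nonzero constant, which settles the smooth case. In the terminal case, suppose that a prime divisor of $X$ is mapped with ramification index $r$ onto a divisor of discrepancy $a$ over $X$. Then $1=r(1+a)$, so $r=1$ and the image is a divisor on $X$.

We may therefore pull back divisors and reflexive sheaves, and for smooth $X$ also $H^2(X,\Z)$, by restricting to this open set. We get $(g\circ h)^*=h^*g^*$. For a prime divisor $D$ and a divisor $\Delta$ we have
\begin{equation}\label{eqmult}
\mult_D g^*\Delta=\mult_{g(D)}\Delta .
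\end{equation}

For a fibration $\psi$, let $T_\psi\subset T_X$ be the saturated kernel of $d\psi$, and put $K_\psi:=-\det T_\psi$. If $g$ preserves $\psi$, then $dg$ identifies $T_\psi$ with $g^*T_\psi$. Hence
\begin{equation}\label{eqK}
g^*K_\psi\sim K_\psi .
\end{equation}
\end{setup}

\begin{setup}\label{cones}
{\bf Cones and Zariski decomposition}
\vskip 1pc

Let $X$ be hyperk\"ahler. We use the following facts from \cite{Hu99}, \cite{Hu03} and \cite{Bo}. The form $q$ has signature $(1,b_2-3)$ on $H^{1,1}(X,\R)$, where it is a positive multiple of $a\mapsto\int_Xa^2(\sigma\bar\sigma)^{n-1}$. The manifold $X$ is projective if and only if $q$ takes a positive value on $\NS(X)$. The action of $\Bir(X)$ on $H^2(X,\Z)$ has finite kernel.

Let $\Pos$ be the closed positive cone. Let $\BK\subseteq\Pos$ be the closure of the union of the K\"ahler cones of the hyperk\"ahler models of $X$. It contains the movable classes, and its dual with respect to $q$ is the pseudo-effective cone.

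A pseudo-effective class $D\in\NS(X)_\Q$ has a {\it Zariski decomposition} $D=P(D)+N(D)$. Here $P(D)\in\BK$ is rational, and $N(D)$ is an effective $\Q$-divisor whose components are orthogonal to $P(D)$ and have negative definite Gram matrix. Every effective $\Delta\sim_\Q D$ satisfies $\Delta\ge N(D)$. The class $D$ is big if and only if $q(P(D))>0$. In that case each coefficient of $N(D)$ is the infimum of the corresponding coefficients of these $\Delta$.
\end{setup}

\begin{setup}\label{rlf}
{\bf Lagrangian fibrations}
\vskip 1pc

A {\it rational Lagrangian fibration} $\phi:X\ratmap\PP^n$ is a map which becomes a holomorphic fibration with connected Lagrangian fibres on some hyperk\"ahler model of $X$. The class $L=\phi^*\cO(1)$ is isotropic, and $H^0(X,kL)=H^0(\PP^n,\cO(k))$. By the Fujiki relation, a prime divisor is orthogonal to $L$ exactly when it does not dominate $\PP^n$. Two such maps with the same general fibres therefore have orthogonal, hence proportional, classes. So they differ by an automorphism of $\PP^n$.
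\end{setup}

The next three lemmas put known results in the form we need.

\begin{lemma}[{cf. \cite[Theorem 1.2]{EM}, \cite{OAI1}, \cite{OAI2}}]\label{SYZ}
Let $X$ be hyperk\"ahler and let $\ell\in\NS(X)\cap\BK$ be nonzero with $q(\ell)=0$. Then there is a rational Lagrangian fibration $\phi:X\ratmap\PP^n$ with $\phi^*\cO(1)\in\Q_{>0}\ell$.
\end{lemma}

\begin{proof}
By \cite{EM} or \cite{OAI1}, a nonzero nef isotropic line bundle is semiample and defines a Lagrangian fibration. The base is $\PP^n$ by \cite{OAI2}; the non-projective case reduces to the projective one by a deformation with the same base, see \cite{Ve} and \cite[Lemma 3.3]{Liu}. It remains to make $\ell$ nef.

If $X$ is not projective, then $q\le0$ on $\NS(X)$. So $\ell$ is orthogonal to $\NS(X)$ and has degree zero on every curve. As $\ell\in\Pos$, it is nef by \cite[Proposition 3.2]{Hu03}.

If $X$ is projective, consider its small deformations $X_t$ with periods $\sigma+t\ell$. For all but countably many $t$ we have $\ell\in\NS(X_t)\subseteq\ell^\perp$. Then $X_t$ is not projective, and $\ell$ is semiample on it. Thus one fixed multiple of $\ell$ is effective for uncountably many $t$, and by semicontinuity also for $t=0$. An effective class in $\BK$ is nef on some hyperk\"ahler model, by \cite[Theorem 1.2]{MZ}.
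\end{proof}

\begin{lemma}[{cf. \cite[Theorems 1.1 and 1.5]{HX}}]\label{contract}
Let $X$ be hyperk\"ahler and let $N$ be an effective $\Q$-divisor with $P(N)=0$. Then there is a contraction $X\ratmap Y$ to a normal compact K\"ahler space whose exceptional divisors are exactly the components of $N$.
\end{lemma}

\begin{proof}
Let $\omega$ be a K\"ahler class. The negative part of $N+\eta\omega$ in the sense of \cite{Bo} is at most $N$ and tends to $N$ as $\eta\to0^+$. So it has the same support as $N$ for small $\eta>0$. For small $\varepsilon>0$, the generalized pair $(X,\varepsilon N+\varepsilon\eta\omega)$ is klt with big boundary. By \cite{HX}, the minimal model program with scaling for such a pair runs in the K\"ahler category and ends with a log terminal model $Y$. The divisors contracted by a log terminal model are the components of the negative part of the adjoint class.
\end{proof}

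\begin{lemma}[{cf. \cite[Theorem A]{BGL}, \cite[Theorems A and C]{CGGN}}]\label{BB}
Let $Y$ be a compact K\"ahler space with canonical singularities and $K_Y\sim_\Q0$. There is a quasi-\'etale cover $A\times Z_1\times\dots\times Z_k\to Y$, with $A$ a torus and each $Z_i$ irreducible Calabi-Yau or irreducible symplectic. Let $\cF\subseteq T_Y$ be a saturated subsheaf with torsion determinant. Then:
\begin{enumerate}
\item On $Y_\reg$, the sheaf $\cF$ is a subbundle which is parallel for every singular Ricci-flat K\"ahler metric.
\item On the cover, $\cF$ is the sum of a linear foliation of $A$ and some of the $T_{Z_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cover is given by \cite{BGL}. A generator of a power of $\det\cF$ is a holomorphic tensor on $Y_\reg$. All such tensors are parallel by \cite{CGGN}, which gives (1). The same argument applies to the product metric on the cover. Its holonomy group is a product of groups $H_i$ of type $\mathrm{SU}$ or $\mathrm{Sp}$, where $H_i$ acts irreducibly on $T_{Z_i}$ and trivially on the other summands. The invariant subspaces are those described in (2).
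\end{proof}

Finally we quote a theorem of Nakayama and Zhang.

\begin{lemma}[{\cite[Theorem A]{NZ}}]\label{NZ}
A dominant meromorphic self-map of a compact K\"ahler manifold of positive Kodaira dimension induces an automorphism of finite order of the base of the Iitaka fibration.
\end{lemma}

\section{Actions on linear systems and on the N\'eron-Severi lattice}

We start with a finiteness result. For a birational map of a projective variety, it is due to Lo Bianco \cite{LB2}, who used $p$-adic integration. We instead extract roots, as in the classical treatment of pluricanonical representations \cite[\S14]{Ue}.

\begin{proposition}\label{finite}
Let $X$ be a compact K\"ahler manifold with $\kappa(X)=0$ and let $G\subseteq\Mer(X)$ be a semigroup. Let $\Phi:X\ratmap\PP^s$ be a meromorphic map whose image lies in no hyperplane. Suppose that $\Phi\circ g=\alpha(g)\circ\Phi$ with $\alpha(g)\in\Aut(\PP^s)$ for all $g\in G$. Then $\alpha(G)$ is a finite group.
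\end{proposition}

\begin{proof}
Take $0\ne\Omega\in H^0(X,rK_X)$, and let $\mu=|\Omega|^{2/r}$ be the associated finite measure. Every $g\in\Mer(X)$ multiplies $\Omega$ by a constant. So $g^*\mu=(\deg g)\mu$, and hence $g_*\mu=\mu$.

\begin{claim}\label{roots}
Fix a non-constant meromorphic function $u$ on $X$. The constants $c$ such that $u\circ g=cu$ for some $g\in\Mer(X)$ form a finite set of roots of unity.
\end{claim}

To prove the claim, choose $m$ so large that $|u|^{2/m}$ is $\mu$-integrable. Consider the Galois cover of $X$ defined by $\omega^{\otimes r}=\Omega$ and $w^m=u$, and let $X'$ be a K\"ahler resolution of one of its components. The forms $\omega$ and $w\omega$ of top degree on $X'$ are square integrable, hence holomorphic.

If $u\circ g=cu$, then $g$ lifts to the cover. Composing with a deck transformation, we get $g'\in\Mer(X')$ and nonzero constants $a,b$ with
$$g'^*\omega=a\omega,\qquad w\circ g'=bw,\qquad b^m=c .$$
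The function $w$ is a quotient of two canonical forms, so it comes from the base of the Iitaka fibration of $X'$. By Lemma \ref{NZ}, $b$ is a root of unity. Both $a$ and $ab$ are eigenvalues of $g'^*$ on $H^{\dim X}(X',\Q)$, and $X'$ does not depend on $g$. So the degree of $b$ over $\Q$ is bounded. This proves the claim.

Suppose that some $\alpha(g)$ is not diagonalizable. Then a quotient $u$ of two linear forms satisfies $u\circ g=u+1$. Thus $u_*\mu$ is a nonzero finite measure on $\C$ which is invariant under a translation, and this is impossible. So every $\alpha(g)$ is diagonalizable, and it has finite order by Claim \ref{roots}. Hence $\alpha(G)$ is a torsion group. By the Jordan-Schur theorem, a subgroup of finite index is diagonal in suitable coordinates $x_0,\dots,x_s$. This subgroup is finite, by Claim \ref{roots} for the functions $(x_i/x_0)\circ\Phi$.
\end{proof}

\begin{corollary}\label{fixed}
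Let $X$ be as in {\rm\ref{maps}} and let $G\subseteq\Mer(X)$ be a semigroup. Let $D$ be a divisor or a line bundle with $g^*D\sim D$ for all $g\in G$. If $\kappa(X,D)\ge1$, then $G$ has a non-constant invariant meromorphic function. If $D$ is big, then $G$ is finite.
\end{corollary}

\begin{proof}
Pull-back by $g$ is an injective, hence bijective, endomorphism of $H^0(X,kD)$. So Proposition \ref{finite} applies, on a resolution of $X$, to the map $\Phi$ given by $|kD|$. A finite group acting on a projective variety of positive dimension has non-constant invariant functions. If $\Phi$ is bimeromorphic onto its image, then $\alpha$ is injective.
\end{proof}

\begin{setup}\label{defect}
{\bf The defect of a self-map}
\vskip 1pc

For the rest of this section $X$ is hyperk\"ahler. For $g\in\Mer(X)$ write $g^*\sigma=\xi\sigma$ and put $e(g):=|\xi|^2$. Then $e$ is multiplicative and $\deg g=e(g)^n$. The {\it defect} of $g$ is the quadratic form
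$$\delta_g(a):=q(g^*a)-e(g)\,q(a),\qquad a\in H^{1,1}(X,\R).$$
Directly from the definition,
\begin{equation}\label{eqcocycle}
\delta_{g\circ h}(a)=\delta_h(g^*a)+e(h)\,\delta_g(a).
\end{equation}
\end{setup}

The following lemma is a version of the push-pull formula of Diller and Favre \cite{DF}.

\begin{lemma}\label{pushpull}
The form $\delta_g$ is positive semi-definite. If $\delta_g(a)=0$, then
$$q(g^*a,g^*b)=e(g)\,q(a,b)\quad\text{for all } b\in H^{1,1}(X,\R).$$
In particular, $g^*$ is injective on the subspace $\{\delta_g=0\}$.
\end{lemma}

\begin{proof}
Let $p_1:W\to X$ be a sequence of blowups with smooth connected centres $C_i$ such that $p_2:=g\circ p_1$ is holomorphic. Let $E_i$ be the total transforms of the exceptional divisors. On $H^{1,1}(W,\R)$ consider the form $q_W(a)=\int_Wa^2\,p_1^*(\sigma\bar\sigma)^{n-1}$, scaled so that $q_W\circ p_1^*=q$.

By the projection formula, the $E_i$ are orthogonal to each other and to the image of $p_1^*$. If $C_i$ has codimension two, then $q_W(E_i)$ is a positive multiple of $-\int_{C_i}(\sigma\bar\sigma)^{n-1}\le0$. Otherwise $q_W(E_i)=0$. Since $p_2^*\sigma=\xi p_1^*\sigma$, we have
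$$q_W(p_2^*a)=e(g)^{1-n}(\deg g)\,q(a)=e(g)\,q(a).$$
Writing $p_2^*a=p_1^*g^*a+\sum t_iE_i$, we get $\delta_g(a)=-\sum t_i^2q_W(E_i)\ge0$. The other assertions hold because a zero of a semi-definite form lies in its radical, and $q$ is non-degenerate.
\end{proof}

\begin{lemma}\label{rational}
If $g$ is neutral and $e(g)>1$, then $g^*$ fixes a nonzero isotropic class in $\NS(X)$.
\end{lemma}

\begin{proof}
The fixed space of $g^*$ in $H^2(X,\R)$ is a sub-Hodge structure defined over $\Q$. It has type $(1,1)$, because $|\xi|>1$. On it $q\ge e(g)q$, so $q\le0$. The class $v$ in the definition of neutrality thus lies in the radical of this space. The radical is defined over $\Q$, and its elements are isotropic.
\end{proof}

We now pass from single elements to the whole semigroup.

\begin{proposition}\label{common}
Let $G\subseteq\Mer(X)$ be an infinite semigroup all of whose elements are neutral. Then $G$ preserves an isotropic line in $\NS(X)_\Q$.
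\end{proposition}

\begin{proof}
Suppose first that $G\subseteq\Bir(X)$. Here the statement is standard; compare \cite[\S3]{HKZ}. All eigenvalues of elements of $G$ on $H^2(X,\Z)$ have modulus one, so they are roots of unity. The image of $G$ is infinite, and torsion subgroups of $\mathrm{GL}(H^2(X,\Z))$ are finite. So the image contains a unipotent $u\ne1$. This is a parabolic isometry of $H^{1,1}(X,\R)$. Thus $(u-1)^3=0$ and $(u-1)^2a=t\,q(a,\ell)\ell$, where $t\ne0$ and $0\ne\ell\in\NS(X)$ is isotropic. For $h\in G$, the numbers
$$\tr(h^*u^m)=\tfrac12\,t\,q(h^*\ell,\ell)\,m^2+O(m)$$
are bounded. Hence $q(h^*\ell,\ell)=0$, that is, $h^*\ell\in\Q\ell$.

Now suppose that $G$ contains a non-invertible map. For $h\in G$ put
$$V_h:=\{a\in\NS(X)_\Q:\delta_h(a)=0\}.$$
By Lemma \ref{pushpull} and \eqref{eqcocycle}, these are vector spaces, and
\begin{equation}\label{eqV}
V_{g\circ h}=\{a\in V_g: g^*a\in V_h\}.
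\end{equation}
Choose $g\in G$ such that $V:=V_g$ has minimal dimension. After composing on the right with a non-invertible element, we may assume that $e(g)>1$. By minimality, $g^*V\subseteq V_h$ for all $h\in G$. Taking $h=g$ and using injectivity, we get $g^*V=V$. So $V\subseteq V_h$ for all $h\in G$. The inclusion $V\subseteq V_{h\circ g}$ then gives $h^*V\subseteq V$. Thus every $h\in G$ acts on $V$ as an invertible similitude of ratio $e(h)$.

Let $\ell$ be an isotropic class fixed by $g$, as in Lemma \ref{rational}. Then $\ell\in V$. If $q\le0$ on $V$, then $\Q\ell$ is the only isotropic line of $V$, and we are done.

Otherwise $V$ is non-degenerate and hyperbolic, and $e(g)$ is rational. The isometry $e(g)^{-1/2}g^*$ of $V_\R$ has the eigenvalue $e(g)^{-1/2}<1$, so it is loxodromic. Therefore $1$ and $e(g)$ are simple eigenvalues of $g^*|V$, and the other eigenvalues have modulus $e(g)^{1/2}$. Let $\ell'\in V$ be the eigenvector for $e(g)$ with $q(\ell',\ell)=1$. It is isotropic, and
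$$\lim_{m\to\infty}e(g)^{-m}(g^m)^*a=q(a,\ell)\,\ell'\qquad(a\in V).$$

Let $h\in G$ and put $k_m:=g^m\circ h$ for $m\ge1$. This map is neutral and not invertible. An isotropic class fixed by it lies in $V_{k_m}$, which is contained in $V$ by \eqref{eqV}. So the description of the eigenvalues applies to $k_m$ too, and
$$\tr(k_m^*|V)=e(k_m)+O\bigl(e(k_m)^{1/2}\bigr).$$
Dividing by $e(g)^m$ and letting $m\to\infty$, we obtain
\begin{equation}\label{eqtrace}
q(h^*\ell',\ell)=e(h)\qquad\text{for all } h\in G.
\end{equation}

Let $U\subseteq V$ be the span of the classes $h^*\ell'$ with $h\in G$. It is $G$-invariant and contains $\ell'$. If $U=\Q\ell'$, we are done. If not, $U$ contains two independent isotropic vectors, so it is non-degenerate and hyperbolic. As $e(g)$ is an eigenvalue of the similitude $g^*|U$, so is $1$. Hence $\ell\in U$. By \eqref{eqtrace} and the multiplicativity of $e$, every $a\in U$ satisfies
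$$q(h^*a,\ell)=e(h)\,q(a,\ell)=q(h^*a,h^*\ell).$$
Since $h^*U=U$, it follows that $h^*\ell=\ell$ for all $h\in G$.
\end{proof}

An invariant isotropic line automatically has the positivity required in Lemma \ref{SYZ}.

\begin{lemma}\label{movable}
Let $G\subseteq\Mer(X)$ be an infinite semigroup. Let $\ell\in\NS(X)\cap\Pos$ be a primitive isotropic class with $g^*\ell=c(g)\ell$ for all $g\in G$. Then the $c(g)$ are positive integers, and $\ell\in\BK$.
\end{lemma}

\begin{proof}
We have $\delta_g(\ell)=0$, so the integer $c(g)$ is nonzero by Lemma \ref{pushpull}. It is positive, because $\ell$ and $g^*\ell$ are pseudo-effective.

Suppose that $N:=N(\ell)\ne0$. Then $q(P(\ell))=-q(N)>0$, so $\ell$ is big. Let $D$ be a component of $N$ with the largest coefficient $\nu$. By \eqref{eqmult}, every effective $\Delta\sim_\Q\ell$ satisfies
$$\mult_{g(D)}\Delta=\mult_Dg^*\Delta\ge c(g)\nu .$$
So $g(D)$ has coefficient at least $c(g)\nu$ in $N$, which forces $c(g)=1$. Then $G$ fixes the big class $\ell$, and it is finite by Corollary \ref{fixed}. This is a contradiction.
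\end{proof}

\section{Calabi-Yau varieties and proofs of the main results}

We first treat projective varieties with torsion canonical class. For sufficient conditions under which a birational map of such a variety preserves no fibration, see \cite{Og}. The hypotheses in (2) and (3) below are cases of the good minimal model conjecture. The first is classical for $\dim X\le4$, and the second for $\dim X\le3$.

\begin{thm}\label{CY}
Let $X$ be a $\Q$-factorial terminal projective variety with $K_X\sim_\Q0$, and let $G\subseteq\Mer(X)$ be a semigroup.
\begin{enumerate}
\item $G$ has a non-constant invariant rational function if and only if there is a divisor $D$ with $\kappa(X,D)\ge1$ and $g^*D\sim D$ for all $g\in G$.
\item Suppose that there is no such function. Let $\psi$ be a $G$-equivariant fibration whose geometric generic fibre has a good minimal model. Then this fibre has Kodaira dimension zero, and $\psi$ is birationally a product after a generically finite base change.
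\item Suppose in addition that every klt pair $(X,\Delta)$ has a good minimal model. Then there are a contraction $X\ratmap Y$ and a quasi-\'etale cover $A\times Z'\times Z''\to Y$, with $A$ an abelian variety, such that the following hold. The elements of $G$ are \'etale in codimension one on $Y$. For some abelian subvariety $F\subseteq A$, the general fibres of $\psi$ are the images of the varieties $(a+F)\times Z'\times\{z\}$.
\end{enumerate}
\end{thm}

One step of the proof is shared with the hyperk\"ahler case.

\begin{lemma}\label{descend}
Let $X$ be as in {\rm\ref{maps}} and let $\psi$ be a $G$-equivariant fibration with $K_\psi\sim_\Q N\ge0$ and $\kappa(X,N)=0$. Let $X\ratmap Y$ be a contraction to a normal compact K\"ahler space whose exceptional divisors are exactly the components of $N$. Then:
\begin{enumerate}
\item $Y$ has canonical singularities, $K_Y\sim_\Q0$, and the elements of $G$ are \'etale in codimension one on $Y$.
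\item On $Y$, the sheaf $T_\psi$ has torsion determinant. The linear foliation in Lemma {\rm\ref{BB} (2)} is tangent to a subtorus $F\subseteq A$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nowhere vanishing pluricanonical form on $X$ trivializes a multiple of $K_Y$ and is holomorphic on a resolution of $Y$. So $Y$ is canonical and $K_Y\sim_\Q0$. By \eqref{eqK} and $\kappa(X,N)=0$, we have $g^*N=N$ as divisors. By \eqref{eqmult}, a prime divisor outside the support of $N$ is therefore mapped onto a prime divisor outside it. This proves (1).

The determinant of $T_\psi$ is torsion on $Y$ because $N$ is contracted. The general leaves of $T_\psi$ are Zariski open in compact subvarieties. So the leaves of the linear foliation of $A$ are compact, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{CY}}]
(1) The polar divisor of an invariant function is fixed by every $g^*$. The converse is Corollary \ref{fixed}.

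(2) By (1) and \eqref{eqK}, we have $\kappa(X,K_\psi)\le0$. Apply weak semistable reduction \cite{AK} to a resolution of $\psi:X\ratmap B$. We get a generically finite map $B'\to B$ with $B'$ smooth and projective, and a normal projective model $X'$ of the base change. The morphism $\psi':X'\to B'$ is equidimensional with reduced fibres, so $K_{\psi'}=K_{X'/B'}$. Let $\rho:X'\to X$ be the induced morphism.

Let $D\subset X$ be a prime divisor. If $D$ dominates $B$, then $\rho$ is \'etale over its general point. If not, $D$ is tangent to $T_\psi$. Near a general point of $D$ there are then coordinates in which $D=\{z_1=0\}$ and $T_\psi$ is spanned by some of the $\partial/\partial z_i$ with $i>1$. Each local branch of $\rho$ has the form $z_1=t^r$, and the same vector fields span $T_{\psi'}$. Hence $K_{\psi'}$ and $\rho^*K_\psi$ agree outside the $\rho$-exceptional divisors, and $\kappa(X,K_\psi)\ge\kappa(X',K_{X'/B'})$.

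Let $M$ be a smooth model of the geometric generic fibre. Since $M$ has a good minimal model, Kawamata's inequality \cite[Theorem 1.1]{Ka} gives
$$\kappa(X',K_{X'/B'})\ge\kappa(M)+\Var(\psi)\ge0,$$
where $\Var$ denotes the birational variation. So $\kappa(X,K_\psi)=\kappa(M)=\Var(\psi)=0$, which proves (2).

(3) Write $K_\psi\sim_\Q N\ge0$, and let $Y$ be a good minimal model of $(X,\varepsilon N)$ for small $\varepsilon>0$. As $\kappa(X,N)=0$, the contracted divisors are exactly the components of $N$. Apply Lemmas \ref{descend} and \ref{BB}. Let $Z'$ be the product of the $Z_i$ tangent to $T_\psi$, and $Z''$ the product of the others.
\end{proof}

On a hyperk\"ahler manifold no extra hypothesis is needed, and only the torus factor can occur.

\begin{proposition}\label{key}
Let $X$ be hyperk\"ahler, $G\subseteq\Mer(X)$ an infinite semigroup and $\psi$ a $G$-equivariant fibration. Then $K_\psi$ is pseudo-effective. Put $P:=P(K_\psi)$.
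\begin{enumerate}
\item We have $q(P)=0$ and $g^*P=P$ for all $g\in G$.
\item Suppose that $P=0$. Then $G$ is Kummer, and there is a Lagrangian subtorus $F\subset T$ such that $\psi$ has the same general fibres as $X\ratmap(T/F)/\Gamma$. The latter map is a rational Lagrangian fibration over $\PP^n$, and $G$ acts holomorphically on its base.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\omega$ be a K\"ahler class on a hyperk\"ahler model of $X$. The tangent bundle of this model is $\omega$-semistable of slope zero, so $K_\psi\cdot\omega^{2n-1}\ge0$. By the Fujiki relation, $q(K_\psi,\omega)\ge0$. Thus $K_\psi$ is non-negative on $\BK$, hence pseudo-effective. Put $N:=N(K_\psi)$.

(1) By \eqref{eqK} and Corollary \ref{fixed}, $K_\psi$ is not big. So $q(P)=0$. By Lemma \ref{SYZ}, for sufficiently divisible $k$ the system $|kP|$ is non-empty and has no fixed component. So $kN$ is the fixed part of $|kK_\psi|$. Since $g^*$ permutes the members of this system, \eqref{eqmult} gives $g^*N=N$. Hence $g^*P=P$.

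(2) Now $K_\psi\sim_\Q N$ and $\kappa(X,N)=0$. Take $X\ratmap Y$ as in Lemma \ref{contract}, so that Lemma \ref{descend} applies. A holomorphic $2$-form on $Y_\reg$ extends to a resolution of $Y$ by \cite[Corollary 1.8]{KS}, and so it is a multiple of $\sigma$. In particular:
\begin{equation}\label{eqforms}
\text{a degenerate holomorphic $2$-form on $Y_\reg$ is zero.}
\end{equation}

{\it Step 1: $Y$ is a torus quotient.} Fix a singular Ricci-flat metric on $Y$. By Lemma \ref{BB}, $T_\psi$ is parallel on $Y_\reg$, and so is its orthogonal complement $\cF$. The two projections of $T_\psi\oplus\cF$ are therefore holomorphic. Composing $\sigma$ with them and using \eqref{eqforms}, we see that both summands are isotropic, hence Lagrangian.

Both summands have torsion determinant. So on the cover $A\times\prod Z_i$, each $T_{Z_i}$ lies in one of them and is isotropic. On the other hand, $\sigma$ is invariant under the holonomy of the cover, so $T_{Z_i}$ is $\sigma$-orthogonal to the other factors. As $\sigma$ is non-degenerate, there is no factor $Z_i$. The Galois closure of $A\to Y$ is \'etale over $A$, by purity of the branch locus. Thus $Y=\C^{2n}/\Pi$ for a crystallographic group $\Pi$ acting freely in codimension one. Let $\Lambda\subseteq\Pi$ be the subgroup of all translations, and put $T:=\C^{2n}/\Lambda$ and $\Gamma:=\Pi/\Lambda$.

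{\it Step 2: $G$ is Kummer.} An element $g\in G$ maps an open set $Y^\circ\subseteq Y_\reg$, with analytic complement of codimension at least two, holomorphically into $Y_\reg$. The map $\C^{2n}\to Y$ is a covering over $Y_\reg$, and the preimage of $Y^\circ$ is simply connected. So $g$ lifts to this preimage, and by Hartogs' theorem the lift extends to a map $\tilde g:\C^{2n}\to\C^{2n}$.

There is an endomorphism $\theta$ of $\Pi$ with $\tilde g\circ\gamma=\theta(\gamma)\circ\tilde g$ for all $\gamma\in\Pi$. The differential of $\tilde g$ is periodic under the lattice $\Lambda\cap\theta^{-1}(\Lambda)$, hence constant. So $\tilde g$ is an invertible affine map, and $\theta(\Lambda)\subseteq\Lambda$. Thus $\tilde g$ descends to $T$.

{\it Step 3: the base.} On $T$, the sheaf $T_\psi$ is tangent to a Lagrangian subtorus $F$. The linear parts of $\Gamma$ and of the maps $\tilde g$ preserve $F$. So $G$ acts holomorphically on $B_0:=(T/F)/\Gamma$. The morphism $Y\to B_0$ has connected fibres, and its general fibres are those of $\psi$.

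By \eqref{eqforms}, $H^2(T/F,\R)^\Gamma$ has type $(1,1)$. It contains a K\"ahler class, hence a rational one, so $B_0$ is projective. Let $L$ be the pull-back to $X$ of a very ample line bundle $H$ on $B_0$. Since $X\ratmap Y$ is a contraction, $H^0(X,kL)=H^0(B_0,kH)$ for all $k\ge0$. So $L$ is movable and not big, and hence $q(L)=0$. Let $\phi$ be the fibration which Lemma \ref{SYZ} attaches to $L$. Comparing section rings, we see that $B_0\cong\PP^n$ and that $X\ratmap B_0$ is $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
The implication $(2)\Rightarrow(3)$ is trivial. For $(2)\Rightarrow(1)$, take $\ell=\phi^*\cO(1)$.

$(3)\Rightarrow(1)$ Apply Proposition \ref{key}. If $P\ne0$, take for $\ell$ a multiple of $P$. If $P=0$, then (2) holds, and hence so does (1).

$(1)\Rightarrow(2)$ We may assume that $\ell$ is primitive and lies in $\Pos$. By Lemmas \ref{movable} and \ref{SYZ}, there is a rational Lagrangian fibration $\phi$ such that $L:=\phi^*\cO(1)$ is a multiple of $\ell$. Further, $g^*L=c(g)L$ with $c(g)$ a positive integer. The pull-back $H^0(X,L)\to H^0(X,c(g)L)$ gives $\phi\circ g=\alpha(g)\circ\phi$, where $\alpha(g)$ is a dominant rational map defined by forms of degree $c(g)$.

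If $c(g)=1$ for all $g\in G$, then $\alpha(G)$ is a finite subgroup of $\Aut(\PP^n)$ by Proposition \ref{finite}.

Suppose that $c(g)>1$ for some $g\in G$, and apply Proposition \ref{key} to $\psi=\phi$. Since $K_X=0$, the determinant of $(T_X/T_\phi)^\vee$ is $-K_\phi$. It receives a nonzero map from $\phi^*K_{\PP^n}$, so $(n+1)L-K_\phi$ is effective. As $L$ and $P$ lie in $\BK$, we get
$$0\le q(P,L)\le q(K_\phi,L)\le(n+1)\,q(L)=0 .$$
So $P$ is a multiple of $L$. But $g^*P=P$ and $c(g)>1$, hence $P=0$. By Proposition \ref{key} (2) and the uniqueness in \ref{rlf}, $G$ is Kummer, $\phi$ is the map to $(T/F)/\Gamma$, and every element of $\alpha(G)$ is holomorphic.

Every $\phi$ as in (2) arises in this way from the line spanned by $\phi^*\cO(1)$. So the two cases above also prove the last assertions.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{neutral}}]
(1) The polar divisor of a non-constant invariant function is movable and fixed by $g^*$, so $g$ is neutral. Conversely, let $g$ be neutral and of infinite order. It fixes a nonzero isotropic class in $\NS(X)$. This follows from Lemma \ref{rational} if $e(g)>1$. If $g\in\Bir(X)$, it follows from Proposition \ref{common} and Lemma \ref{movable}, because $c(g)$ is then a unit. By the proof of Theorem \ref{main}, $g$ acts with finite order on the base of the corresponding fibration. So it has non-constant invariant functions.

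(2) This is Proposition \ref{common}.

(3) If $G$ is not Kummer, then $\alpha(G)\subseteq\Aut(\PP^n)$ by Theorem \ref{main}. The same holds if $G\subseteq\Bir(X)$, since $\deg\alpha(g)$ divides $\deg g$. So $G$ fixes $\phi^*\cO(1)$, and $\alpha(G)$ is finite by Proposition \ref{finite}.
\end{proof}

\begin{pro�of}[Proof of Proposition {\rm\ref{all}}]
If $P=P(K_\psi)$ is zero, apply Proposition \ref{key} (2). Otherwise let $\phi$ be the equivariant fibration defined by $P$, and replace $X$ by a model on which $\phi$ is holomorphic. Its general fibre $A=\phi^{-1}(b)$ is an abelian variety. The components of $N(K_\psi)$ are orthogonal to $P$, so they do not meet $A$. Hence $K_\psi|_A\equiv0$.

Put $\cF_1:=T_\psi\cap T_\phi$ and $\cF_2:=T_\psi/\cF_1\subseteq\phi^*T_{\PP^n}$. Their restrictions to $A$ are subsheaves of trivial bundles, so their degrees are non-positive. The degrees add up to zero, so both vanish. Thus, outside a set of codimension at least two, both restrictions are constant subbundles.

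The leaves of $\cF_1|_A$ are components of the fibres of $\psi|_A$, so $\cF_1|_A$ is tangent to a subtorus. As $b$ varies, these subtori define a subvariation of the weight one variation of Hodge structure of $\phi$. This variation is irreducible by a lemma of Voisin; see \cite{Ba}. So $\cF_1=T_\phi$ or $\cF_1=0$.

In the first case $\psi$ factors through $\phi$. In the second, $\psi|_A$ is generically finite and $T_\psi\cong\cF_2$. Then some nonzero vector of $T_b\PP^n$ lifts to a section of $T_X|_A$, by Hartogs' theorem. So the Kodaira-Spencer map is not injective at the general point $b$. By \cite{Ba}, a Lagrangian fibration is isotrivial or of maximal variation. Hence $\phi$ is isotrivial.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{degrees}}]
If $g$ has finite order, both sides equal $1$. Otherwise take $\phi$ as in Theorem \ref{main}, and put $L=\phi^*\cO(1)$, $g^*L=cL$ and $e=e(g)$. Then $c^n=\deg\alpha(g)\le\deg g=e^n$, so $1\le c\le e$.

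The map $g^*$ preserves pseudo-effectivity, so by Lemma \ref{pushpull} it preserves $\Pos$. By the Perron-Frobenius theorem for cones \cite{Bi}, there is a nonzero $v\in\Pos$ with $g^*v=d_1(g)v$. If $v\in\R L$, then $d_1(g)=c$. If not, then $q(v,L)>0$, and Lemma \ref{pushpull} with $a=L$ gives $c\,d_1(g)=e$. In both cases $d_1(g)\le e$.

If the semigroup is not Kummer, then $c=1$. So $q(g^*b,L)=e\,q(b,L)$ for all $b\in H^{1,1}(X,\R)$. Thus $e$ is an eigenvalue of $g^*$, and $d_1(g)=e$.
\end{proof}

\begin{remark}\label{voisin}
Let $X$ be the variety of lines on a smooth cubic fourfold, $H$ the Pl\"ucker class and $g$ Voisin's map. For a general cubic, $g^*\sigma=-2\sigma$ and $g^*H=7H$; see \cite{Am}. These identities specialize to every smooth cubic, because the universal map is defined outside a subset of codimension at least two in each fibre. So $d_1(g)^2\ge49>16=\deg g$. By Corollary \ref{degrees}, no iterate of $g$ preserves a fibration, even when $X$ has Lagrangian fibrations.
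\end{remark}

\begin{remark}\label{examples}
The alternatives in our statements already occur on $K3$ surfaces.

(1) On the Kummer surface of an abelian surface $A$, multiplication by $2$ induces a map with $d_1=4$ and degree $16$. It acts by $4$ on $\NS(A)$, and with eigenvalues $0$ and $1$ on the span of the exceptional curves. By Theorem \ref{main}, it preserves a fibration exactly when $A$ is not simple, although its dynamical degrees do not depend on $A$.

(2) Let $E$ be an elliptic curve. The maps $(x,y)\mapsto(x+by,dy)$, with $b\in\Z$ and $d\in\Z_{>0}$, induce a semigroup $G$ on the Kummer surface of $E\times E$. Each of them fixes $(d-1)x-by$, so it is neutral. Yet $G$ has Zariski dense orbits, so it acts through a finite group on the base of no fibration. The common fibration of Theorem \ref{neutral} (2) is given by $\pm y$.

(3) Let $f(t)$ be squarefree of degree $12$, and let $X$ be the isotrivial elliptic $K3$ surface $y^2=x^3+f(t)$. Fibrewise multiplication by $2$ preserves the pencil given by $x^3/f(t)$. The general member is birational to the curve $s^6=f(t)$, of genus $25$. So the second case of Proposition \ref{all} occurs.
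\end{remark}

\end{document}
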